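\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}
\hypersetup{colorlinks=true, linkcolor=blue, citecolor=magenta}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\K}{\mathbb K}
\newcommand{\F}{\mathbb F}
\newcommand{\p}{\mathfrak p}
\newcommand{\Ad}{\mathcal A}
\newcommand{\G}{\mathcal G}
\newcommand{\HH}{\mathcal H}
\newcommand{\SL}{\mathrm{SL}}

\makeatletter
\newtheorem*{rep@theorem}{\rep@title}
\newcommand{\newreptheorem}[2]{%
\newenvironment{rep#1}[1]{%
 \def\rep@title{#2 \ref{##1}}%
 \begin{rep@theorem}}%
 {\end{rep@theorem}}}
\makeatother

\newtheorem{theorem}{Theorem}[section]
\newreptheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newreptheorem{corollary}{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
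\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}

\title[A vanishing act for quantum invariants]{A vanishing act for quantum invariants at orders divisible by four}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine all roots of unity of order divisible by four at which the $SU(2)$ Witten--Reshetikhin--Turaev invariant of an integral homology sphere can vanish.
Zeros occur exactly when the order is not of the form $2^e$, $3\cdot 2^e$, or $4p^k$, and they occur on both plumbed and hyperbolic homology spheres.
Thus the non-vanishing conjectured by Habiro fails at every such order where it is not forced by his congruences.
The proof shows that, in the absence of zeros, certain ratios of invariants would form a multiplicative group that is closed under an affine operation, and then rules this out one prime at a time.
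\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

In \cite{Hab}, Habiro attaches to each integral homology sphere $M$ a single element $J_M$ of a completed polynomial ring, whose value at any root of unity $q$ is the $SU(2)$ Witten--Reshetikhin--Turaev invariant $\tau_q(M)$.
One consequence is that the invariants at two roots of unity are congruent at the prime $p$ whenever the ratio of the two roots has $p$-power order.
At the orders $1,2,3,4$, and $6$ the invariant is always $\pm1$, so $\tau_q(M)$ cannot vanish if the order of $q$ is one of these numbers times a prime power.
For prime power orders, Habiro and L\^e proved the same non-vanishing for every simple Lie algebra \cite{HL}.

These congruences say nothing about the remaining orders.
Nevertheless, Habiro conjectured that there are no zeros there either \cite[Sec.~13]{Hab}.
A strong form of this prediction, supported by computer calculations, is \cite[Conj.~13.9]{Hab}: for every prime $p$, the reduction of $J_M$ modulo $p$ should be nowhere zero on $\overline{\F}_p^{\,\times}$.
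He also points out that the analogous statements for knots are false.
For instance, infinitely many roots of unity are now known to be zeros of Jones polynomials \cite{Mro}.
Such zeros need not pass to homology spheres: the Jones polynomial of the figure-eight knot vanishes at order $10$, where $\tau_q(M)$ never does.

In this paper, we settle the question for every order that is divisible by four.

\begin{reptheorem}{thm:main}
Let $q$ be a root of unity whose order $r$ is divisible by $4$. The following are equivalent.
\begin{enumerate}
\item $\tau_q(M)=0$ for some integral homology sphere $M$.
\item $\tau_q(M)=0$ for some integral homology sphere $M$ obtained by plumbing along a tree.
\item $\tau_q(M)=0$ for infinitely many hyperbolic integral homology spheres $M$.
\item $r$ is not of the form $2^e$, $3\cdot2^e$, or $4p^k$ with $p$ prime.
\end{enumerate}
\end{reptheorem}

We will call a multiple of four \emph{unobstructed} if it satisfies (4).
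The first few are $40,56,60,72,80,84$, and $88$.
Reducing the zeros modulo $p$ gives a matching answer to the mod $p$ conjecture.

\begin{repcorollary}{cor:mod p}
Let $\xi\in\overline{\F}_p^{\,\times}$ have order $d$, and suppose that either $p=2$ or $4\mid d$.
There is an integral homology sphere $M$ with $J_M(\xi)=0$ if and only if $d\notin\{1,3,4\}$.
\end{repcorollary}

Let us describe where the zeros come from.
If $c$ is prime to $r$, then a knot colored by the $c$-dimensional representation can be traded for a Dehn filling that leaves the homology modulo $r$ unchanged.
Colors of this kind are therefore visible to homology spheres.
Since $r$ is even, the color $2$ is not among them, so the skein relation of the Jones polynomial is of no use to us.
Its place is taken by the color
\[b:=\tfrac r2+1\,.\]

This color has two useful features.
First, $b^2\equiv1\pmod r$, so there is a Galois symmetry that exchanges the colors $1$ and $b$.
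If there are no zeros, this symmetry makes the ratios
\[\frac{\text{normalized invariant of a knot colored by }b}{\text{invariant of the ambient manifold}}\]
into a group $\G$.
Second, the cabling formula for an $r/4$-strand cable, which has $b$ terms, collapses to only two.
It follows that $\G$ is closed under an operation $(x,y)\mapsto\lambda x+(1-\lambda)y$.

A set with both kinds of closure is very large, and it can only avoid $0$ by consisting of units at some prime.
Theorem \ref{thm:a prime} shows that this prime must divide $2$, and Theorem \ref{thm:no prime} shows that it cannot.

The argument is by contradiction, so it does not exhibit a particular manifold.
It uses the hypothesis $4\mid r$ in an essential way, and we make no claims about the other orders.

\section{Preliminaries}

We fix an integer $r=4h$, and write $r=2^em$ with $m$ odd.
We also fix a primitive $r$-th root of unity $q$, and a fourth root $\omega$ of $q$, which necessarily has order $4r$.
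Set
\[\K:=\Q(\omega)\,,\qquad \iota:=\omega^r=q^h\,,\qquad b:=2h+1\,,\]
\[\{a\}:=\omega^{2a}-\omega^{-2a}\,,\qquad [a]:=\{a\}/\{1\}\,,\qquad\theta(a):=\omega^{a^2-1}\,.\]
Then $\iota^2=-1$, the number $b$ is prime to $r$, and the last three expressions depend only on $a$ modulo $2r$.
Direct substitution gives
\begin{equation}\label{eqn:reflection}
[r-a]=[a]\,,\qquad\theta(r-a)=(-1)^a\theta(a)\,,\qquad\theta(b)=\iota^{h+1}\,,
\end{equation}
\begin{equation}\label{eqn:color b}
\frac{\{by\}}{\{y\}}=\iota^y\,\frac{q^y+1}{q^y-1}\quad\text{for odd }y\,.
\end{equation}
Recall that for a root of unity $\eta\neq1$, the number $1-\eta$ lies in every prime above $p$ if $\eta$ has $p$-power order, and is an algebraic unit if the order of $\eta$ is not a prime power.
The algebraic integer $[c]$ is a unit whenever $c$ is prime to $r$.

For a framed link $L\subset S^3$, let $J_L(a_1,\dots,a_n)\in\Z[\omega]$ be the quantum $\mathfrak{sl}_2$ invariant, where the color $a$ stands for the $a$-dimensional irreducible representation.
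We need only the following standard rules \cite{RT,KM}.
\begin{itemize}
\item The $0$-framed unknot colored by $a$ has value $[a]$. Components colored by $1$ can be erased, and $J$ is multiplicative under split unions.
\item Raising the framing of a component colored by $a$ by one multiplies $J$ by $\theta(a)$.
\item Adding a $0$-framed meridian colored by $a$ to a component colored by $z$ multiplies $J$ by $\{az\}/\{z\}$.
\item For a connected sum along components colored by $a$, we have $[a]J_{L\#L'}=J_LJ_{L'}$.
\end{itemize}
If surgery on $L$ produces the integral homology sphere $M$, then $\tau_q(M)$ is by definition a nonzero multiple of
\[\langle L\rangle:=\sum_{a_1,\dots,a_n=1}^{r-1}[a_1]\cdots[a_n]\,J_L(a_1,\dots,a_n)\,.\]

The non-vanishing half of our theorem comes from the following known results.

\begin{theorem}[{\cite[Thm.~1.2 and Sec.~12]{Hab}, \cite{KM}}]\label{thm:Habiro}
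For each integral homology sphere $M$ there is an element
\[J_M\in\varprojlim_n\Z[x]/\big((1-x)(1-x^2)\cdots(1-x^n)\big)\]
whose value at each root of unity $\zeta$ is $\tau_\zeta(M)$.
In particular, $\tau_\zeta(M)\equiv\tau_{\zeta'}(M)$ modulo $\zeta-\zeta'$ in $\Z[\zeta,\zeta']$.
If $\zeta$ has order $1$, $3$, or $4$, then $\tau_\zeta(M)=\pm1$.
\end{theorem}

\section{The calculus of rooted trees}\label{sec:trees}

Here we translate the problem into linear algebra over $\K$.

By a \emph{tree} we mean a finite rooted tree $\Gamma$ with an integer weight on each vertex.
It determines a framed link, with one unknot for each vertex, framed by its weight, and one Hopf clasp for each edge.
Write this link as $K\cup L$, where $K$ is the component at the root.

\begin{definition}
The \emph{vector} of $\Gamma$ is the odd function $F_\Gamma:\Z/2r\to\K$ given for $1\leq a\leq r-1$ by
\[F_\Gamma(a):=\sum_{a_1,\dots,a_n=1}^{r-1}[a_1]\cdots[a_n]\,J_{K\cup L}(a,a_1,\dots,a_n)\,.\]
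The \emph{slope} of $\Gamma$ is the pair $(A,C)$, where $A$ and $C$ are the determinants of the linking matrices of $L$ and of $K\cup L$, respectively.
We call $\Gamma$ \emph{admissible} if $A$ is prime to $r$, and \emph{even} if in addition $C$ is even.
\end{definition}

Note that $F_\Gamma(1)=\langle L\rangle$.
The tree $U$ with one vertex of weight $0$ has vector $a\mapsto[a]$ and slope $(1,0)$.
Every tree is built from copies of $U$ by three moves.
A \emph{twist} changes the weight of the root by $\pm1$.
A \emph{graft} attaches a new root of weight $0$ to the old root.
The \emph{sum} of two trees identifies their roots and adds the weights of the roots.

Define two operators on the space of all functions $\Z/2r\to\K$ by
\[TF(z):=\theta(z)F(z)\,,\qquad SF(z):=\sum_{t\in\Z/2r}\omega^{-2zt}F(t)\,.\]
Both are invertible and preserve odd functions, on which $S^2=-2r$.
The rules for $J$, together with expansion of the determinant along the root, give the following table.
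\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|c|c}
\text{move}&\text{new vector}&\text{new slope}\\\hline
\text{twist}&T^{\pm1}F&(A,\,C\pm A)\\
\text{graft}&-SF/\{1\}&(C,\,-A)\\
\text{sum}&z\mapsto F(z)F'(z)/[z]&(AA',\,AC'+A'C)
\end{array}
\]
(The last vector is $0$ at $z=0$ and $z=r$, as is every odd function.)

A \emph{word} $W$ is a finite sequence of twists and grafts.
It acts on slopes by a matrix $\gamma(W)\in\SL_2(\Z)$, and every matrix in $\SL_2(\Z)$ occurs.
Up to a nonzero scalar, $W$ acts on vectors by the corresponding product $\rho(W)$ of the operators $S$ and $T^{\pm1}$.
These operators form the finite Weil representation that is familiar from the torus (see e.g.\ \cite{Jef}).
For $(x,y)\in(\Z/4r)^2$, set
\[E(x,y)F(z):=\omega^{-2yz-xy}F(z+x)\,.\]

\begin{lemma}\label{lem:Weil}
For every word $W$, we have
\[\rho(W)\,E(x,y)\,\rho(W)^{-1}=E\big(\gamma(W)(x,y)\big)\,.\]
Moreover:
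\begin{enumerate}
\item If $\gamma(W)\equiv1\pmod{4r}$, then $\rho(W)$ is a scalar.
\item If $cc'\equiv1\pmod{4r}$, then the dilation $P_cF(z):=F(cz)$ is a scalar multiple of $\rho(W)$, for a word $W$ that acts on slopes by $(A,C)\mapsto(c'A,cC)$ modulo $4r$.
\end{enumerate}
\end{lemma}

\begin{proof}
Substituting into the definitions gives
\begin{gather*}
TE(x,y)=E(x,y+x)T\,,\qquad SE(x,y)=E(y,-x)S\,,\\
P_cE(x,y)=E(c'x,cy)P_c\,.
\end{gather*}
The first two identities prove the displayed formula.
Since $\omega^2$ has order $2r$, an operator that commutes with both $E(1,0)$ and $E(0,1)$ is a scalar.
This proves (1).
It also proves (2), because $\SL_2(\Z)\to\SL_2(\Z/4r)$ is surjective.
\end{proof}

Part (2) is a form of the Galois symmetry of \cite{CG}.
Surgeries whose denominators are divisible by the level, like the ones implicit in this lemma, were studied by Gilmer \cite{Gil}.
The next lemma is the symmetry principle of Kirby and Melvin \cite{KM}, in the form that we need.

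\begin{lemma}\label{lem:symmetry}
Let $\Gamma$ have vector $F$ and slope $(A,C)$.
If $A$ is odd, then $F(r-a)=(-1)^{Ca}F(a)$ for all $a$.
If $A$ is even and $C$ is odd, then $F(a)=0$ for all even $a$.
\end{lemma}

\begin{proof}
The claim holds for $U$, and it is preserved by twists and sums, by \eqref{eqn:reflection} and the table.
(If a summand has both entries of its slope even, or if both summands have $A$ even, then the sum has both entries even, and there is nothing to prove.)

For grafts, we use the following identities, which hold for any odd $F$:
\begin{align*}
SF(r-a)&=-\sum_t(-1)^t\omega^{-2at}F(t)\,,\\
(-1)^aSF(a)&=\sum_t\omega^{-2at}F(t+r)\,.
\end{align*}
If $(A,C)\equiv(0,1)$ modulo $2$, the first gives $SF(r-a)=SF(a)$.
If $(A,C)\equiv(1,0)$, then $F(t+r)=-F(t)$, and the second shows that $SF$ vanishes at even $a$.
If $(A,C)\equiv(1,1)$, then $F(t+r)=-(-1)^tF(t)$, and the two together give $SF(r-a)=(-1)^aSF(a)$.
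In each case this is the claim for the slope $(C,-A)$.
\end{proof}

For a positive odd integer $a$, define
\[D_a:=\sum_{|k|\leq(a-1)/2}E(0,-2k)\,.\]
On odd functions, this is multiplication by $\{az\}/\{z\}$.

\begin{lemma}\label{lem:cable}
Fix a word $W$, and put $\rho=\rho(W)$.
For each admissible tree $\Gamma$ with vector $F$, there is an admissible tree whose vector $G$ satisfies
\[G(a)=\sigma\cdot\big(\rho^{-1}D_a\,\rho F\big)(1)\qquad\text{for all positive odd }a\,,\]
where $\sigma\neq0$ does not depend on $a$.
Its slope modulo $2$ depends only on $W$ and on the slope of $\Gamma$ modulo $2$.
For any integer $\mu$, we can choose $W$ so that
\begin{equation}\label{eqn:cable}
G(a)=\sigma\sum_{|k|\leq(a-1)/2}q^{\,k-\mu k^2}F(1-2\mu k)\,.
\end{equation}
\end{lemma}

\begin{proof}
Let $W^\vee$ be the word obtained from $W$ by inverting each twist, and put $\rho^\vee=\rho(W^\vee)$.
Consider the pairing $\langle F,H\rangle=\sum_zF(z)H(z)$ of odd functions.
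It is preserved by $(T,T^{-1})$ and multiplied by $-2r$ by $(S,S)$.
Hence $(\rho,\rho^\vee)$ rescales it by a nonzero constant.

The graft $U'$ of $U$ has slope $(0,-1)$, and its vector is a nonzero multiple of $\delta:=\delta_1-\delta_{-1}$.
Take the sum of $W\Gamma$ and $W^\vee U'$, and then graft.
Up to nonzero factors that do not depend on $a$, the value at $a$ of the resulting vector is
\[\sum_{z\neq0,r}\frac{\{az\}}{\{z\}}\,\rho F(z)\,\rho^\vee\delta(z)
=\langle D_a\rho F,\rho^\vee\delta\rangle
\;\propto\;\langle\rho^{-1}D_a\rho F,\delta\rangle
=2\big(\rho^{-1}D_a\rho F\big)(1)\,.\]
The expression $AC'+A'C$ is unchanged by opposite twists of two trees, and changes sign when both are grafted.
The first entry of the new slope is therefore $\pm A$, so the new tree is admissible.
The claim about slopes modulo $2$ is clear from the table.

Finally, choose $W$ with $\gamma(W)^{-1}(0,1)=(\mu,1)$.
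Lemma \ref{lem:Weil} gives $\rho^{-1}E(0,-2k)\rho=E(-2\mu k,-2k)$, and \eqref{eqn:cable} follows.
\end{proof}

Equation \eqref{eqn:cable} is an instance of the cabling formula of Rosso and Jones \cite{RJ} and Morton \cite{Mor}.
We close the section by showing that admissible trees are as good as integral homology spheres for our purposes.

\begin{proposition}\label{prop:lifting}
If some admissible tree $\Gamma$ has $F_\Gamma(1)=0$, then $\tau_q(M)=0$ for some integral homology sphere $M$ obtained by plumbing along a tree.
\end{proposition}

\begin{proof}
Call a slope \emph{primitive} if $\gcd(A,C,r)=1$.
By a \emph{lift} of it, we mean a pair of coprime integers congruent to it modulo $4r$.
We claim that if a tree has primitive slope, then each lift is the slope of a tree with the same vector, up to a nonzero scalar.

The matrices congruent to $1$ modulo $4r$ act transitively on the lifts of a given slope \cite[Lem.~1.41]{Shi}.
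By Lemma \ref{lem:Weil}(1), it is therefore enough to realize one lift.
We do this by induction on the number of moves.
The tree $U$, twists, and grafts present no difficulty.

Suppose that a sum of trees with slopes $(A_1,C_1)$ and $(A_2,C_2)$ has primitive slope.
Then both summands have primitive slope, and no prime factor of $r$ divides both $A_1$ and $A_2$.
By the Chinese remainder theorem, we can choose nonzero coprime integers $A_i'\equiv A_i$, and then integers $C_i'\equiv C_i$ with $C_i'$ prime to $A_i'$, all congruences being modulo $4r$.
By induction, both lifts $(A_i',C_i')$ are realized.
The sum of the two new trees has slope $(A_1'A_2',\,A_1'C_2'+A_2'C_1')$, whose entries are coprime.
This proves the claim.

Now let $\Gamma$ be as in the statement, with slope $(A,C)$.
By Lemma \ref{lem:Weil}(2), some dilation of $U$ has slope $(A^{-1},0)$ modulo $4r$.
Its sum with $\Gamma$ has a vector that vanishes at $1$, and a slope that admits a lift of the form $(1,C')$.
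By the claim, there is a plumbing link $L$ on a forest with determinant $1$ and $\langle L\rangle=0$.
Both the determinant and the bracket are multiplicative over the components of the forest, so one component gives the desired $M$.
\end{proof}

\section{The group \texorpdfstring{$\G$}{G} and its convexity}

Throughout this section and the next, we suppose that $r$ is unobstructed.
Explicitly, this says that $m\geq5$, and that $m$ is not a prime power if $h$ is odd.
We also make the following assumption, with the aim of contradicting it:
\begin{equation}\tag{N}\label{hyp}
F_\Gamma(1)\neq0\quad\text{for every admissible tree }\Gamma\,.
\end{equation}

Let $\Ad$ be the set of all $\K^\times$-multiples of vectors of admissible trees.
For $c$ prime to $r$, Lemma \ref{lem:Weil}(2) shows that $P_c$ permutes $\Ad$.
By \eqref{hyp}, every $F\in\Ad$ then has $F(c)\neq0$, and we can define
\[z_c(F):=\frac{F(c)}{[c]\,F(1)}\;\in\K^\times\,.\]
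This ratio equals $1$ for $U$, and it is multiplicative under sums of trees.

\begin{definition}
Let $\G\subseteq\K^\times$ be the set of ratios $z_b(F_\Gamma)$, where $\Gamma$ ranges over the even trees.
\end{definition}

Both $q$ and $-q$ have order $r$, so $q-1$ and $q+1$ are algebraic units.
If $h$ is odd, then $-q^2$ has order $m$, so $q^2+1$ is a unit as well.

\begin{lemma}\label{lem:group}
The set $\G$ is a group, and it contains an element $u$ such that $u-1$ is a power of $2$ times an algebraic unit.
\end{lemma}

\begin{proof}
Sums and dilations of even trees are even, so in particular $\G$ is a monoid.
Let $F$ be the vector of an even tree.
Lemma \ref{lem:symmetry} gives $F(a+r)=-F(a)$.
Since $b^2=1+(h+1)r$, it follows that $F(b^2)=(-1)^{h+1}F(1)$.
Using \eqref{eqn:color b} with $y=1$, we find
\[z_b(P_bF)=\frac{F(b^2)}{[b]F(b)}=\frac{u}{z_b(F)}\,,\qquad u:=\frac{(-1)^{h+1}}{[b]^2}=(-1)^h\Big(\frac{q-1}{q+1}\Big)^2\,.\]
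Thus $\G$ is closed under $z\mapsto u/z$.
Taking $z=1$ and then $z=u^2$ shows that $u$ and $u^{-1}$ lie in $\G$, so $\G$ is closed under inversion.
Finally, $u-1$ equals $-4q/(q+1)^2$ if $h$ is even, and $-2(q^2+1)/(q+1)^2$ if $h$ is odd.
\end{proof}

The next computation is the reason for our choice of the color $b$.

\begin{proposition}\label{prop:two terms}
There is an algebraic unit $\kappa$, none of whose conjugates is a positive real number, such that
\[x,y\in\G\quad\Longrightarrow\quad\frac{2x+\kappa y}{2+\kappa}\in\G\,.\]
\end{proposition}

\begin{proof}
Apply \eqref{eqn:cable} with $\mu=h$ to an admissible tree with vector $F$.
The result is an admissible tree whose vector $G$ satisfies
\begin{equation}\label{eqn:h-cable}
\frac{G(b)}{G(1)}=\sum_{k=-h}^{h}q^k\,\iota^{-k^2}\,\frac{F(1-2hk)}{F(1)}\,.
\end{equation}
Let $z\in\G$, and let $F_0$ be the vector of an even tree with $z_b(F_0)=z$.

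Suppose first that $h$ is even, and take $F=F_0$.
Since $F(a+r)=-F(a)$, the value $F(1-2hk)$ is $\iota^kF(1)$ for even $k$, and $\iota^{k+1}F(b)$ for odd $k$.
Put $w=\iota q$, so that $w^{-h}=-w^h$.
Then \eqref{eqn:h-cable} becomes
\begin{align*}
\frac{G(b)}{G(1)}&=\sum_{k\text{ even}}w^k+[b]z\sum_{k\text{ odd}}w^k\\
&=\frac{w^h}{w-w^{-1}}\Big(w+w^{-1}+2[b]z\Big)
\;=\;\frac{w^h[b]}{w-w^{-1}}\,(\kappa+2z)\,,
\end{align*}
where $\kappa:=\iota(q-q^{-1})/[b]=(q-1)^2/q$.
This is a unit, and all of its conjugates are negative.

Suppose now that $h$ is odd, and take $F=TF_0$.
The second entry of its slope is odd, so Lemma \ref{lem:symmetry} gives $F(a+r)=F(a)$ for odd $a$.
Hence $F(1-2hk)$ is $F(1)$ for even $k$, and $F(b)=\theta(b)[b]zF(1)$ for odd $k$.
Since $q^{\pm h}=\pm\iota$, we obtain
\[\frac{G(b)}{G(1)}=\sum_{k\text{ even}}q^k+\iota^{-1}\theta(b)[b]z\sum_{k\text{ odd}}q^k
\;=\;\frac{\iota}{q-q^{-1}}\,(2+\kappa z)\,,\]
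where now $\kappa:=\theta(b)(q+q^{-1})(q+1)/(q-1)$.
This is again a unit.
As $\theta(b)=\pm1$, all of its conjugates are purely imaginary.

In either case, the slope of the new tree modulo $2$ does not depend on $z$.
We can therefore make this tree even by a number of twists that does not depend on $z$.
Its ratio $z_b$ then lies in $\G$, and equals a nonzero constant times $\kappa+2z$, or times $2+\kappa z$.
Dividing by the ratio obtained for $z=1$, we conclude that
\[\frac{\kappa+2z}{\kappa+2}\in\G\quad(h\text{ even})\,,\qquad\frac{2+\kappa z}{2+\kappa}\in\G\quad(h\text{ odd})\,.\]
In the first case, take $z=x/y$ and multiply by $y$.
In the second, take $z=y/x$ and multiply by $x$.
\end{proof}

Sets closed under a single affine operation were studied by Pinch \cite{Pin}, and the following lemma is in the spirit of his results.
Its proof uses the classical trick of rounding Bernstein polynomials (see \cite{Fer}).
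It also uses the theorem of Bernstein and P\'olya that a real polynomial which is positive on $[0,1]$ has nonnegative coefficients in the basis $\{t^i(1-t)^{N-i}\}_{i=0}^N$ for all large $N$ \cite[Sec.~2.24]{HLP}.

\begin{lemma}\label{lem:convex}
Let $\lambda$ be an algebraic number with no conjugate in $[0,1]$, and let $X\subseteq\mathbb C$ be closed under $(x,y)\mapsto\lambda x+(1-\lambda)y$.
For all $x_0,\dots,x_n\in X$ and all $c_1,\dots,c_n\in\lambda(1-\lambda)\Z[\lambda]$, we have
\[x_0+\sum_{j=1}^nc_j(x_j-x_0)\;\in X\,.\]
\end{lemma}

\begin{proof}
Fix $j\geq1$.
We first find $f_j\in\Z[t]$ such that $c_j=\lambda(1-\lambda)f_j(\lambda)$ and
\begin{equation}\label{eqn:small}
f_j>0\quad\text{and}\quad t(1-t)f_j<1/n\quad\text{on }[0,1]\,.
\end{equation}
Start with any $f\in\Z[t]$ for which $c_j=\lambda(1-\lambda)f(\lambda)$.
By hypothesis, some $P\in\Z[t]$ vanishes at $\lambda$ and is positive on $[0,1]$.
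Choose an integer $B$ so that $f+BP$ is positive at $0$ and $1$.
There is a continuous function $\psi$ that agrees with $f+BP$ at these two points and satisfies the inequalities \eqref{eqn:small}.
The function $g=(\psi-f)/P$ has $g(0)=g(1)=B$.
Consider the integer polynomials
\[g_N(t):=\sum_{i=0}^N\left\lfloor\tbinom Ni\,g(i/N)\right\rfloor t^i(1-t)^{N-i}\,.\]
They differ from the Bernstein polynomials of $g$ by at most $\sum_{0<i<N}t^i(1-t)^{N-i}\leq1/N$, so they converge uniformly to $g$.
Thus $f_j:=f+Pg_N$ works for large $N$.

Put $R_j=t(1-t)f_j$ for $j\geq1$, and $R_0=1-\sum_{j\geq1}R_j$.
The polynomials $f_1,\dots,f_n$ and $R_0$ are positive on $[0,1]$.
For large $N$, we can therefore write
\[R_j=\sum_{i=0}^Nn_{ij}\,t^i(1-t)^{N-i}\qquad(0\leq j\leq n)\]
with all $n_{ij}\geq0$.
These coefficients are integers, because the $t^i(1-t)^{N-i}$ form a $\Z$-basis for the integer polynomials of degree at most $N$.
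Since $\sum_jR_j=1$, we have $\sum_jn_{ij}=\binom Ni$.

By induction on $N$, the set $X$ contains
\[\sum_{I\subseteq\{1,\dots,N\}}\lambda^{|I|}(1-\lambda)^{N-|I|}\,y_I\]
for any choice of elements $y_I\in X$.
Take $y_I=x_j$ for exactly $n_{ij}$ of the subsets of size $i$.
The result is $\sum_jR_j(\lambda)x_j$, which is the desired element.
\end{proof}

\begin{theorem}\label{thm:a prime}
Suppose that $r$ is unobstructed and that \eqref{hyp} holds.
Then there is a prime $\p$ of $\K$ above $2$ such that $F(b)/F(1)$ is a unit at $\p$ for every $F\in\Ad$.
\end{theorem}

\begin{proof}
Put $\lambda=2/(2+\kappa)$.
By Proposition \ref{prop:two terms}, Lemma \ref{lem:convex} applies to $X=\G$.
Both $\lambda^{-1}=1+\kappa/2$ and $(1-\lambda)^{-1}=1+2/\kappa$ are integral over $\Z[\tfrac12]$.
So $\pi:=\lambda(1-\lambda)$ has an inverse that is integral over $\Z[\tfrac12]$, and this inverse therefore lies in $\Z[\tfrac12][\pi]$.
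Consequently, $2^k\in\pi\Z[\lambda]$ for some $k$.

Let $R\subseteq\K$ be the $\Z$-span of $\G$, which is a ring.
The $\Z$-span $I$ of the elements $g-1$ with $g\in\G$ is an ideal of $R$.
Lemma \ref{lem:convex}, with $x_0=1$, shows that
\[1+2^kI\subseteq\G\,.\]
Since $0\notin\G$, the ideal $2^kI$ is proper.
By Chevalley's extension theorem \cite[Thm.~3.1.1]{EP}, some valuation ring $\mathcal O$ of $\K$ contains $R$ and has $2^kI$ inside its maximal ideal.
That maximal ideal contains $2^k(u-1)$, so it contains $2$ by Lemma \ref{lem:group}.
Hence $\mathcal O$ is the local ring of a prime $\p$ above $2$.

Because $\G$ is a group contained in $\mathcal O$, it consists of units at $\p$.
Every admissible tree is at most one twist away from an even tree, and $\theta(b)$ and $[b]$ are units, so the result follows.
\end{proof}

\section{A computation above \texorpdfstring{$2$}{2} and its consequences}

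We keep the assumptions of the previous section.
Let $\p$ be a prime as in Theorem \ref{thm:a prime}, and let $v$ be its valuation.
So far we have information about a single color.
Our first step is to spread it to all odd colors.

\begin{proposition}\label{prop:all colors}
For every $F\in\Ad$ and every odd $y$, we have
\[v\big(F(y)/F(1)\big)\geq v\big([y]\big)\,.\]
If $c$ is prime to $r$, then $z_c(F)$ is a unit at $\p$.
\end{proposition}

\begin{proof}
Let $\Lambda$ be the set of $\K$-linear functionals $\ell$ on odd functions for which $v(\ell(F)/F(1))$ is bounded below as $F$ ranges over $\Ad$.
This is a vector space over $\K$, and it contains the evaluation $\mathrm{ev}_1$.

For a word $W$, consider the operator $Q=\rho(W)^{-1}D_b\,\rho(W)$.
Up to a scalar, $D_b$ is the effect of summing with the dilation of $U$ by $b$, and this multiplies slopes by a unit modulo $4r$.
Up to a scalar, $\rho(W)^{-1}$ is the effect of a word with matrix $\gamma(W)^{-1}$.
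Hence $Q$ also multiplies slopes by a unit modulo $4r$, and so it maps $\Ad$ into itself.
By Lemma \ref{lem:cable}, for each $F\in\Ad$ there is a $G\in\Ad$ with
\[\frac{(QF)(1)}{F(1)}=\frac{G(b)}{G(1)}\,,\]
and this is a unit at $\p$.
It follows that $\Lambda$ is closed under $\ell\mapsto\ell\circ Q$.

We apply this to $Q=D_b$ and to $Q=N:=S^{-1}D_bS$.
Lemma \ref{lem:Weil} gives $NF(z)=\sum_{|k|\leq h}F(z+2k)$.
For odd $F$ we have $NF(1)=F(b)$ and $F(r+1)=-F(r-1)$, so
\[\mathrm{ev}_1\circ N^2=\mathrm{ev}_1+\mathrm{ev}_3+\dots+\mathrm{ev}_{r-3}\;\in\Lambda\,.\]
By \eqref{eqn:color b}, the eigenvalue of $D_b^2$ at an odd color $y$ is $-(q^y+1)^2/(q^y-1)^2$, which determines $y$ up to sign modulo $r$.
Composing with suitable polynomials in $D_b^2$, we find that
\[\mathrm{ev}_y+\mathrm{ev}_{r-y}\in\Lambda\qquad\text{for odd }y\text{ with }3\leq y\leq r-3\,.\]

The vector $F$ of an even tree satisfies $F(r-y)=F(y)$.
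Thus, for every odd $y$, the valuation of $F(y)/F(1)$ is bounded below uniformly over all even trees.
For the sum of $k$ copies of one even tree, this ratio is
\[[y]\,\Big(\frac{F(y)}{[y]F(1)}\Big)^k\,.\]
Letting $k$ grow proves the inequality for even trees.
Twists only multiply the values of $F$ by roots of unity, so it holds on all of $\Ad$.

Finally, let $cc'\equiv1\pmod{4r}$.
The inequality for $F$ at $c$, together with the inequality for $P_cF$ at $c'$, gives $v(F(c))=v(F(1))$.
\end{proof}

We can now reduce our ratios modulo $\p$.
When we do, a second cabling formula collapses to two terms, and this time it takes place in a finite field.

\begin{theorem}\label{thm:no prime}
If $r$ is unobstructed, then some admissible tree $\Gamma$ has $F_\Gamma(1)=0$.
\end{theorem}

\begin{proof}
Otherwise \eqref{hyp} holds, and we have a prime $\p$ as above.
Its residue field $\F$ is finite of characteristic $2$.
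The images of $\omega$ and $q$ in $\F$ both have order $m$, and we write $\xi$ for the image of $q$.
Choose positive integers $c$ and $\mu$ with
\[c\equiv1\,,\quad\mu\equiv0\pmod{2^{e+1}}\,,\qquad c\equiv-2\,,\quad\mu\equiv3\pmod m\,.\]
Then $c$ is prime to $r$.
By Proposition \ref{prop:all colors}, the reductions of the ratios $z_c(F)$, for $F\in\Ad$, form a submonoid $\HH$ of $\F^\times$.
Since $\F$ is finite, $\HH$ is a group.
It contains the reduction $\eta$ of $z_c(TF_U)=\theta(c)$.
We have $\eta^4=\xi^3\neq1$ because $m\geq5$, so $\eta\neq1$.

Let $F\in\Ad$, and let $G\in\Ad$ be given by \eqref{eqn:cable}.
The sums for $G(c+2)$ and $G(c)$ differ only by the terms $k=\pm j$, where $j=(c+1)/2$.
Our congruences give $1-2\mu j\equiv c^2$ and $1+2\mu j\equiv c$ modulo $2r$.
Therefore
\[\frac{G(c+2)-G(c)}{G(1)}=q^{-j-\mu j^2}\;\frac{F(c)}{F(1)}\left(1+q^{c+1}\,\frac{F(c^2)}{F(c)}\right)\,.\]
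Since $c+2$ is an odd multiple of $m$, the order of $q^{c+2}$ is $2^e$, and so $[c+2]\in\p$.
Proposition \ref{prop:all colors} then shows that $G(c+2)/G(1)$ vanishes modulo $\p$.

Next, write
\[\frac{F(c^2)}{F(c)}=\frac{[c^2]}{[c]}\,z\,,\qquad\text{where }z=\frac{z_c(P_cF)}{z_c(P_cF_U)}\,.\]
As $F$ ranges over $\Ad$, the reduction of $z$ ranges over all of $\HH$.
Modulo $\p$, we have $q^{c+1}\equiv\xi^{-1}$ and $[c^2]/[c]\equiv\xi+\xi^{-1}$.
Hence
\[\frac{z_c(G)}{z_c(F)}\equiv q^{-j-\mu j^2}\big(1+(1+\xi^{-2})z\big)\pmod\p\,.\]
The left side reduces to an element of $\HH$.
Dividing by the element obtained for $z=1$, we conclude that $\HH$ is preserved by the affine map
\[\phi(z):=\alpha z+(1-\alpha)\,,\qquad\alpha:=1+\xi^2\notin\{0,1\}\,.\]

Since $\HH$ is finite, $\phi$ permutes it.
So does the map
\[z\longmapsto\phi\big(\eta\,\phi^{-1}(\eta^{-1}z)\big)=z+t\,,\qquad t:=(1-\alpha)(1-\eta)\neq0\,.\]
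Consider the additive group of all $s\in\F$ with $\HH+s=\HH$.
It is stable under multiplication by $\alpha$ and by $\eta$, so it is a vector space over the field $\F_2[\alpha,\eta]$.
It contains the nonzero element $t$ of that field, and therefore it contains $1$.
But then $0=1+1$ lies in $\HH\subseteq\F^\times$, which is absurd.
\end{proof}

\section{The zeros of \texorpdfstring{$\tau_q$}{the invariant}}

\begin{theorem}\label{thm:main}
Let $q$ be a root of unity whose order $r$ is divisible by $4$. The following are equivalent.
\begin{enumerate}
\item $\tau_q(M)=0$ for some integral homology sphere $M$.
\item $\tau_q(M)=0$ for some integral homology sphere $M$ obtained by plumbing along a tree.
\item $\tau_q(M)=0$ for infinitely many hyperbolic integral homology spheres $M$.
\item $r$ is not of the form $2^e$, $3\cdot2^e$, or $4p^k$ with $p$ prime.
\end{enumerate}
\end{theorem}

\begin{proof}
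The implication (1)$\Rightarrow$(4) is Habiro's argument.
If (4) fails, there is a root of unity $\zeta$ of order $1$, $3$, or $4$ such that $q/\zeta$ has prime power order.
Then $q-\zeta$ is not a unit, and Theorem \ref{thm:Habiro} gives $\tau_q(M)\equiv\pm1$ modulo $q-\zeta$.
Hence $\tau_q(M)\neq0$.

Theorem \ref{thm:no prime} and Proposition \ref{prop:lifting} prove (4)$\Rightarrow$(2), and each of (2) and (3) implies (1).

It remains to prove (1)$\Rightarrow$(3).
Suppose that $M$ is given by surgery on $L$, with $\langle L\rangle=0$.
By a theorem of Myers \cite{Mye}, $M$ contains a knot $K$ with hyperbolic complement.
Give $K$ its preferred framing in $M$, and view it as a framed knot in $S^3\setminus L$.
Surgery on $K$ with coefficient $1/(4rk)$ produces an integral homology sphere $M_k$.
It is presented by $K\cup L$, together with a meridian of $K$ that has framing $-4rk$.

The definition of the vector $F$ of $K\cup L$, and the rules for twists and grafts, make sense for arbitrary framed links.
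The bracket of our presentation of $M_k$ is therefore a multiple of
\[\big(ST^{-4rk}SF\big)(1)=\big(S^2F\big)(1)=-2r\langle L\rangle=0\,.\]
By Thurston's Dehn surgery theorem \cite{Thu}, the $M_k$ are hyperbolic for all large $k$, and infinitely many of them are distinct.
\end{proof}

Since $\tau_q$ is multiplicative under connected sums, a single homology sphere can be made to have zeros at any prescribed finite set of roots of unity of unobstructed orders.

\begin{corollary}\label{cor:mod p}
Let $\xi\in\overline{\F}_p^{\,\times}$ have order $d$, and suppose that either $p=2$ or $4\mid d$.
There is an integral homology sphere $M$ with $J_M(\xi)=0$ if and only if $d\notin\{1,3,4\}$.
\end{corollary}

\begin{proof}
If $\zeta$ is a complex root of unity of order $dp^k$, there is a ring homomorphism $\Z[\zeta]\to\overline{\F}_p$ with $\zeta\mapsto\xi$, and it sends $\tau_\zeta(M)$ to $J_M(\xi)$.
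For $d\in\{1,3,4\}$, taking $k=0$ shows that $J_M(\xi)=\pm1$.
Otherwise, take $r=8d$ if $p=2$, and $r=p^2d$ if $p$ is odd.
This $r$ is unobstructed, so Theorem \ref{thm:main} supplies a zero.
\end{proof}

\begin{example}
For $q=\exp(2\pi i/40)$, the two relevant colors are $1$ and $b=21$, and the cable in Proposition \ref{prop:two terms} has $10$ strands.
The weight in Theorem \ref{thm:a prime} is $\lambda=1/\cos(\pi/20)$.
All of its conjugates are real and lie outside of $[-1,1]$.
\end{example}

\begin{example}
The obstructed orders $20$ and $24$ escape the proof at different places.
For $r=20$, the number $q^2+1$ is not a unit at $5$, so the prime in Theorem \ref{thm:a prime} can lie above $5$.
For $r=24$, the proof of Theorem \ref{thm:a prime} goes through.
However, $m=3$, so the element $\eta$ in the proof of Theorem \ref{thm:no prime} is trivial, and no translation is produced.
The primes $5$ and $2$ are precisely those at which Theorem \ref{thm:Habiro} obstructs these two orders.
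\end{example}

When $r\equiv2\pmod4$, the color $r/2+1$ is even, and it cannot be traded for a Dehn filling.
We do not know of a replacement for it.

\begin{question}
Suppose that $r\equiv2\pmod 4$, and that $r$ is not of the form $2p^k$ or $6p^k$.
Does $\tau_q$ vanish on some integral homology sphere?
The first case is $r=70$.
\end{question}

\end{document}
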